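\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[equation]{Hypothesis}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\K{\mathcal K}
\def\E{\mathcal E}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\g{\mathfrak g}
\def\fa{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\sg}[1]{{}^{\sigma}#1}

\title[Tensor product $L$-values and Petersson norms]{Tensor product $L$-values and Petersson norms: a short proof of a theorem of Grobner and Harris}
\author{Claude}
\date{Autonomous unpublished manuscript}

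\begin{document}

\begin{abstract}
Let $\Pi$ and $\Pi'$ be conjugate self-dual cohomological cuspidal representations of $GL_n$ and $GL_{n-1}$ over an imaginary quadratic field. Under hypotheses of interlacing, regularity and descent, Grobner and Harris expressed the critical values of $L(s,\Pi\times\Pi')$ through Petersson norms of holomorphic forms on unitary groups. Their proof computes the Whittaker period of an auxiliary Eisenstein series and cancels it against a product of CM periods. We prove the theorem, in Galois-equivariant form, without the computation and without the cancellation. A single Eisenstein series serves for all $\Pi$ of a given weight, and a trace removes its field of definition.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The critical values of Rankin--Selberg $L$-functions for $GL_n\times GL_{n-1}$ can often be written as cup products. This method, developed in \cite{KMS,Mah,Rag}, expresses them through \emph{Whittaker periods} $p(\Pi)$, which compare the Whittaker model of $\Pi$ with its realization in singular cohomology. Deligne's conjecture asks instead for periods that come from algebraic varieties. Over an imaginary quadratic field, Harris \cite{H97} introduced such invariants: the Petersson norms $P^{(j)}(\Pi)$ of arithmetic holomorphic forms on unitary Shimura varieties. Grobner and Harris \cite{GH} related the two kinds of period, and our purpose is to give a simpler proof of their result.

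As in \cite{GH}, an imaginary quadratic field $\K\subset\C$ is fixed throughout. We write $x\sim_Ey$ if $x\in E\cdot y$. The rest of the notation, including the coefficient field $E(\Pi)$, is explained in the body of the paper. The first statement concerns a single representation.

\begin{thm}\label{thm:period}
Let $\mu\in\Z^n$ satisfy $\mu_i-\mu_{i+1}\geq2$ for all $i$. Let $\Pi$ be a cuspidal automorphic representation of $GL_n(\A_\K)$ that is cohomological for $E_\mu$ and descends to unitary groups of all signatures (Hypothesis \ref{descent}). Then
$$p(\Pi)\sim_{\K E(\Pi)}Z(\Pi_\infty)\prod_{j=1}^{n-1}P^{(j)}(\Pi),$$
with a constant $Z(\Pi_\infty)\in\C^\times$ that depends only on $\Pi_\infty$.
\end{thm}

The second is the main theorem of \cite{GH}. The factor $p(m,\Pi_\infty,\Pi'_\infty)$ in it is the inverse of an archimedean zeta integral, defined in \S\ref{sect:arch}.

\begin{thm}\label{thm:main}
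Let $\Pi$ and $\Pi'$ be cuspidal automorphic representations of $GL_n(\A_\K)$ and $GL_{n-1}(\A_\K)$, cohomological for $E_\mu$ and $E_\lambda$, and satisfying Hypothesis \ref{descent}. Assume that
$$\mu_1\geq-\lambda_{n-1}\geq\mu_2\geq\dots\geq-\lambda_1\geq\mu_n,$$
and that $\mu_i-\mu_{i+1}\geq2$ and $\lambda_j-\lambda_{j+1}\geq2$ for all $i$ and $j$. If $m\geq0$ and $\frac12+m$ is critical for $L(s,\Pi\times\Pi')$, then
$$L(\tfrac12+m,\Pi_f\times\Pi'_f)\sim_{\K E(\Pi)E(\Pi')}p(m,\Pi_\infty,\Pi'_\infty)Z(\Pi_\infty)Z(\Pi'_\infty)\prod_{j=1}^{n-1}P^{(j)}(\Pi)\prod_{k=1}^{n-2}P^{(k)}(\Pi').$$
\end{thm}

In the motivic normalization the left-hand side is $L(n-1+m,R(M(\Pi)\otimes M(\Pi')))$, so this also gives the motivic form of the theorem. We obtain both relations equivariantly under $\Aut(\C/\K)$.

The proof in \cite{GH} starts from the cup product formula
\begin{equation}\label{intro:cup}
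L(\tfrac12+m,\Pi_f\times\Pi'_f)\sim p(m,\Pi_\infty,\Pi'_\infty)\,p(\Pi)\,p(\Pi').
\end{equation}
Its central idea, which we keep, is to let $\Pi'$ be an Eisenstein representation $\Sigma$ induced from Hecke characters $\chi_1,\dots,\chi_{n-1}$. The left-hand side then becomes a product of values $L(\frac12+m,\Pi_f\otimes\chi_{j,f})$. By a theorem of Harris, each of these is a Petersson norm times a monomial in CM periods. The argument of \cite[\S\S4--6]{GH} continues in four steps.
\begin{enumerate}
\item The rational Eisenstein classes are identified by restriction to the Borel--Serre boundary.
\item Shahidi's formula for Whittaker coefficients expresses $p(\Sigma)$ through the values $L(1,\chi_i\chi_j^{-1})$.
\item The known case of Deligne's conjecture for Hecke characters turns these values into CM periods. A count of exponents shows that they cancel the CM periods in Harris's theorem.
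\item The representation $\Sigma$ is varied in order to remove its coefficient field.
\end{enumerate}
The extensions to CM fields in \cite{Lin2,Gro,GL}, and the recent treatment in \cite{Lin3}, also rest on the computation of $p(\Sigma)$.

We omit all four steps. The characters $\chi_j$ can be chosen as a function of the weight $\mu$ alone. Then $p(\Sigma)$ and the CM periods do not vary with $\Pi$, and they may be absorbed into $Z(\Pi_\infty)$, whatever their values. This gives Theorem \ref{thm:period} up to a factor in $E(\Pi)F$, for a fixed number field $F\supseteq\K$, and a trace from $F$ to $\K$ removes $F$. All we need to know about $p(\Sigma)$ is that it exists, which is a statement of multiplicity one. The argument is given in \S\ref{sect:trace}. It produces the same constant as before, in the sense explained in \S\ref{sect:constant}.

No result of \cite{GH} is used. Sections \ref{sect:reps} and \ref{sect:whitt} therefore contain a proof of \eqref{intro:cup}, for cuspidal and Eisenstein $\Pi'$ at once. That part streamlines known arguments: see \cite{Mah,RS,Rag,GH}, and also \cite{Gro,JLLS} for isobaric representations and \cite{LLS} for the use of normalized local integrals in place of new vectors. Apart from the basic theory of automorphic forms and of Rankin--Selberg integrals, we quote three results, each of which is also an input to \cite{GH}:
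\begin{itemize}
\item the description of cohomology by automorphic forms \cite{Fra,FS};
\item Sun's archimedean non-vanishing theorem \cite{Sun}, without which $p(m,\Pi_\infty,\Pi'_\infty)$ is not defined;
\item Harris's theorem on $GL_n\times GL_1$ \cite{H97,H08}.
\end{itemize}
The device of leaving a period uncomputed because it stays fixed has precedents. Lin uses it in \cite{Lin1} to evaluate archimedean constants, and in \cite{Lin3} with a fixed auxiliary cusp form. It also underlies Chen's theorem on ratios of Rankin--Selberg $L$-values \cite{Chen}. Our trace is the classical proof of Hilbert's Theorem 90.

\section{Cohomological representations}\label{sect:reps}

\subsection{Conventions}
Let $\cO$ be the ring of integers of $\K$, let $\A=\A_\K=\C\times\A_f$ be its ring of adeles, and let $\|\cdot\|$ be the idele norm. Put $\Gamma=\Aut(\C/\K)$. For $a\in\frac12\Z$ we write $(z/\bar z)^a=(z/|z|)^{2a}$. A Hecke character with this archimedean component is said to have \emph{exponent} $a$. We fix a conjugate self-dual Hecke character $\eta$ of exponent $\frac12$; see \cite[\S6.9.2]{BC}.

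Let $G_k=GL_k/\K$, with upper triangular Borel subgroup $B=TN$ and mirabolic subgroup $P$. Let $\g$ be the Lie algebra of the real group $G_k(\C)$, and put
$$K_k=U(k)\R_+,\qquad b_k=\tfrac12k(k-1).$$
Fix a non-trivial character $\psi$ of $\K\backslash\A$ that is trivial on $\widehat\cO$. Whittaker models $\cW(\cdot)$ on $G_k$ are taken with respect to $\psi_k=\psi^{(-1)^k}$. Parabolic induction is normalized.

\subsection{The archimedean components}
For a dominant weight $\mu\in\Z^k$, let $V_\mu$ be the algebraic representation of $GL_k$ of highest weight $\mu$. Let $E_\mu$ be $V_\mu\otimes V_\mu^\vee$, with $g\in G_k(\C)$ acting as $g\otimes\bar g$. It has a $\K$-structure that is stable under $G_k(\K)$. Put
$$a_i(\mu)=i-\tfrac{k+1}2-\mu_i,\qquad \chi_\mu=\bigotimes_{i=1}^k(z_i/\bar z_i)^{a_i(\mu)},\qquad I_\mu=\Ind_{B(\C)}^{G_k(\C)}\chi_\mu .$$
The representation $I_\mu$ is irreducible and tempered. It is the archimedean component of every cuspidal representation that is cohomological for $E_\mu$ \cite[\S\S3.5, 4.4]{Clo}. Thus such a component and the weight $\mu$ determine each other.

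Let $\fa\cong\R^{k-1}$ be the Lie algebra of the vector group $T(\C)/(T(\C)\cap K_k)$. If $V$ is a union of finite-dimensional unipotent representations of this group, then, functorially in $V$,
\begin{equation}\label{delorme}
H^q\big(\g,K_k;\Ind_{B(\C)}^{G_k(\C)}(\chi_\mu\otimes V)\otimes E_\mu\big)\cong H^{q-b_k}(\fa,V).
\end{equation}
This is the usual calculation by Shapiro's lemma and the Hochschild--Serre spectral sequence \cite[III.3.3]{BW}. Indeed, by Kostant's theorem $H^*(\mathfrak n,E_\mu)\otimes\delta_B^{1/2}$ is the sum of the characters $z^{w_1(\mu+\rho)}\bar z^{-w_2w_0(\mu+\rho)}$, placed in degree $\ell(w_1)+\ell(w_2)$. Here $w_1,w_2$ run over the Weyl group, whose longest element is $w_0$. Only the inverse of $\chi_\mu$ contributes, and it occurs only for $(w_1,w_2)=(1,w_0)$, in degree $b_k$.

In particular $H^{b_k}(\g,K_k;\cW(I_\mu)\otimes E_\mu)$ is a line. For each $\mu$ we fix a cocycle $[I_\mu]$ that generates it.

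\subsection{Cuspidal and abelian representations}\label{sect:class}
Let $\cR(\mu)$ be the set of representations of $G_k(\A)$ of the following two kinds:
\begin{enumerate}
\item the conjugate self-dual cuspidal representations with archimedean component $I_\mu$;
\item the \emph{abelian} representations $\Ind_{B(\A)}^{G_k(\A)}\chi$, where $\chi=\chi_1\otimes\dots\otimes\chi_k$ and $\chi_i$ is a conjugate self-dual Hecke character of exponent $a_i(\mu)$.
\end{enumerate}
All of them are irreducible and unitary, and their local components are generic.

An abelian representation is realized in the space of automorphic forms by $f\mapsto E(f,0)$. Here $E(f,\Lambda)$, for $\Lambda\in\fa_\C^*$, is the Eisenstein series of the standard section $f_\Lambda$; it is holomorphic on the unitary axis \cite[IV.1.11]{MW}. Its constant term along $B$ is $\sum_wM(w,\Lambda)f_\Lambda$, and the summand indexed by $w$ transforms by $w\chi$ under the norm-one subgroup $T(\A)^1$. Since the $\chi_i$ are distinct,
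\begin{equation}\label{constant}
\text{the $\chi$-component of the constant term of $E(f,\Lambda)$ is $f_\Lambda$.}
\end{equation}
In particular the realization is injective.

The central character $\omega_\Pi$ of any $\Pi\in\cR(\mu)$ is conjugate self-dual. So it is trivial on $\Q^\times N_{\K/\Q}(\A^\times)$, a subgroup of index two in $\A_\Q^\times$ that does not contain $-1\in\R^\times$. Its exponent $-\sum_i\mu_i$ is an integer, so it is trivial on that element too. Hence
\begin{equation}\label{central}
\omega_\Pi|_{\A_\Q^\times}=1.
\end{equation}

We shall use twice the following theorem of Gelfand--Kazhdan and Bernstein--Zelevinsky \cite[\S5]{BZ}. Let $v$ be finite and let $\Pi_v$ be irreducible and generic. Then $\cW(\Pi_v)$ has a $P(\K_v)$-stable subspace $\cW_c(\Pi_v)$ which restriction to $P(\K_v)$ maps isomorphically onto the compact induction $\mathrm{ind}_{N(\K_v)}^{P(\K_v)}\psi_{k,v}$. This subspace has no non-zero coinvariants under the unipotent radical of any proper standard parabolic subgroup.

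\begin{lem}\label{generic}
For $\Pi\in\cR(\mu)$, the Whittaker coefficient $\varphi\mapsto W_\varphi$ is an isomorphism from $\Pi$ onto $\cW(I_\mu)\otimes\cW(\Pi_f)$.
\end{lem}
\begin{proof}
By irreducibility and the uniqueness of local models, it suffices to show that the map is not zero. Fix a finite place $v$, and take a pure tensor $\varphi\neq0$ whose component at $v$ lies in $\cW_c(\Pi_v)$. Its constant terms along the proper standard parabolic subgroups vanish on $P(\K_v)G_k(\A^v)$. This is all that is used in the Fourier expansion of Piatetski-Shapiro and Shalika \cite[Lecture 4]{Cog}, which therefore gives
$$\varphi(g)=\sum_{\gamma\in N(\K)\backslash P(\K)}W_\varphi(\gamma g)\qquad\text{for }g\in P(\K_v)G_k(\A^v).$$
If $W_\varphi$ were zero, $\varphi$ would vanish on the dense subset $G_k(\K)G_k(\A^v)$ of $G_k(\A)$.
\end{proof}

\subsection{Conjugation by $\Gamma$}
Let $\sigma\in\Gamma$. If $\chi$ is a conjugate self-dual Hecke character of exponent $a$, then $\chi\|\cdot\|^a$ is algebraic. The rule $(\sg\chi)_f\|\cdot\|^a=\sigma\circ(\chi_f\|\cdot\|^a)$ defines another conjugate self-dual character $\sg\chi$ of exponent $a$.

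For $\Pi\in\cR(\mu)$ there is a unique $\sg\Pi\in\cR(\mu)$ whose finite part is the $\sigma$-conjugate of $\Pi_f$. In the cuspidal case this is \cite[Thm.\ 3.13]{Clo}, which also shows that $\Pi_f$ has a model over its field of rationality, a number field $\Q(\Pi_f)$. In the abelian case $\sg\Pi$ is induced from the characters $\sg\chi_i$. To see this, apply $\sigma$ to the values of the functions in the induced space, and note that the exponents $\frac{k+1}2-i$ of $\delta_B^{1/2}$ are congruent to $a_i(\mu)$ modulo $\Z$.

Let $t_\sigma\in\widehat\Z^\times$ be the value of the cyclotomic character, so that $\sigma(\psi(x))=\psi(t_\sigma x)$ for $x\in\A_f$. Put $d_k(t)=\mathrm{diag}(t^{1-k},\dots,t^{-1},1)$. The formula
$$(\sigma W)(g)=\sigma\big(W(d_k(t_\sigma)g)\big)$$
defines a semilinear action of $\Gamma$ on the $\psi_k$-Whittaker functions on $G_k(\A_f)$. It commutes with right translation, so it carries $\cW(\Pi_f)$ onto $\cW(\sg\Pi_f)$. The same formula makes sense at each finite place.

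\section{Whittaker periods and cup products}\label{sect:whitt}

\subsection{Multiplicity one in the bottom degree}
The representation $E_\mu$ defines a local system $\E_\mu$ on $S_k=G_k(\K)\backslash G_k(\A)/K_k$. Its cohomology, with or without compact support, is understood as a direct limit over finite levels. The $\K$-structure of $E_\mu$ gives it a semilinear action of $\Gamma$, which commutes with $G_k(\A_f)$.

Let $\Pi\in\cR(\mu)$ and $W\in\cW(\Pi_f)$. By Lemma \ref{generic}, $[I_\mu]\otimes W$ is the Whittaker coefficient of a closed $\E_\mu$-valued form on $S_k$ with coefficients in $\Pi$. Taking its class defines a map of $G_k(\A_f)$-modules
$$\Theta_\Pi:\cW(\Pi_f)\longrightarrow H^{b_k}(S_k,\E_\mu).$$
Rapidly decreasing forms compute cohomology with compact support \cite[\S5]{Bor}. So for cuspidal $\Pi$ the same form defines a lift of $\Theta_\Pi$ to $H^{b_k}_c(S_k,\E_\mu)$, for which we use the same symbol.

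\begin{prop}\label{multone}
For $\Pi\in\cR(\mu)$, the space $\Hom_{G_k(\A_f)}(\cW(\Pi_f),H^{b_k}(S_k,\E_\mu))$ is a line, spanned by $\Theta_\Pi$. For cuspidal $\Pi$ the same holds with $H_c^{b_k}$ in place of $H^{b_k}$.
\end{prop}
\begin{proof}
Let $\cA$ be the space of automorphic forms on $\R_+G_k(\K)\backslash G_k(\A)$ whose generalized infinitesimal character is that of $E_\mu^\vee$. By \cite[Thm.\ 18]{Fra},
$$H^*(S_k,\E_\mu)=H^*(\g,K_k;\cA\otimes E_\mu).$$
By \cite[\S\S1.3--1.4]{FS}, $\cA$ is a direct sum of submodules $\cA_\phi$ indexed by the cuspidal supports $\phi$. The summand $\cA_\phi$ is spanned by the Laurent coefficients of the Eisenstein series attached to any one representative of $\phi$. The generalized eigenvalues of the unramified Hecke operators on $\cA_\phi$ are given by the Satake parameters of $\phi$, and these parameters, at almost all places, determine $\phi$ \cite[II, Thm.\ 4.4]{JS}. Hence $\Pi_f$ can be a subquotient of the cohomology of $\cA_\phi$ only if $\phi$ is the cuspidal support of $\Pi$. Let $\phi$ be that support.

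If $\Pi$ is cuspidal, then $\cA_\phi=\Pi$ by multiplicity one for cusp forms. If $\Pi=\Ind\chi$ is abelian, then $\cA_\phi$ is spanned by the derivatives of the $E(f,\Lambda)$ at $\Lambda=0$. By \eqref{constant}, taking the $\chi$-component of the constant term is an isomorphism
$$\cA_\phi\cong\Ind_{B(\A)}^{G_k(\A)}(\chi\otimes\C[\fa]),$$
where $\C[\fa]$ is the space of polynomial functions on $\fa$. The submodule $\Pi$ corresponds to the constant polynomials. Restriction to $G_k(\C)\times G_k(\widehat\cO)$ identifies the right-hand side, as a $(\g,K_k)$-module, with $\Ind(\chi_\mu\otimes\C[\fa])\otimes\Pi_f$. Since $H^0(\fa,\C[\fa])=\C$, formula \eqref{delorme} shows that in both cases
$$H^{b_k}(\g,K_k;\cA_\phi\otimes E_\mu)=H^{b_k}(\g,K_k;\Pi\otimes E_\mu)\cong\Pi_f .$$
This proves the first assertion.

Now let $\Pi$ be cuspidal. As $\dim S_k=2b_k+k-1$, Poincar\'e duality identifies $H_c^{b_k}(S_k,\E_\mu)$ with the contragredient of $H^{b_k+k-1}(S_k,\E_\mu^\vee)$. By the same decomposition and \eqref{delorme}, the latter contains $\Pi_f^\vee$ with multiplicity $\dim H^{k-1}(\fa,\C)=1$. Finally, the lift of $\Theta_\Pi$ is non-zero because $\Theta_\Pi$ is.
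\end{proof}

\subsection{The periods $p(\Pi)$}
The following is the definition of the Whittaker periods, as in \cite{RS}. It determines $p(\Pi)$, for cuspidal $\Pi$, up to a factor in $(\K\Q(\Pi_f))^\times$.

\begin{prop}\label{periods}
There is a function $p:\cR(\mu)\to\C^\times$ such that the maps $\Theta^0_\Pi=p(\Pi)^{-1}\Theta_\Pi$ satisfy
$$\sigma\circ\Theta^0_\Pi=\Theta^0_{\sg\Pi}\circ\sigma\qquad\text{for all }\sigma\in\Gamma .$$
For cuspidal $\Pi$ this also holds in cohomology with compact support.
\end{prop}
\begin{proof}
By Proposition \ref{multone}, $\sigma\Theta_\Pi\sigma^{-1}$ is a non-zero multiple of $\Theta_{\sg\Pi}$. In the cuspidal case the same is true of the lifts, and mapping $H_c^{b_k}$ to $H^{b_k}$ shows that the multiple is the same. It therefore suffices to find, for one $\Pi$ in each $\Gamma$-orbit, a non-zero multiple $\Theta^0_\Pi$ of $\Theta_\Pi$ that commutes with the stabilizer $\Gamma_\Pi$. We can then put $\Theta^0_{\sg\Pi}=\sigma\Theta^0_\Pi\sigma^{-1}$.

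Let $D=d_k(\widehat\Z^\times)\subset P(\widehat\cO)$. Some $W\in\cW(\Pi_f)$ is equal to $1$ on $P(\widehat\cO)$: take the normalized spherical function at almost all places, and a suitable element of $\cW_c(\Pi_v)$ at the others. Averaging over $D$, we see that $W\mapsto W(1)$ is non-zero on $\cW(\Pi_f)^D$.

The space $\Theta_\Pi(\cW(\Pi_f)^D)$ is stable under $\Gamma_\Pi$, so it is spanned by $\Gamma_\Pi$-invariant classes. (At each finite level, take its reduced echelon basis with respect to a $\K$-basis of the cohomology.) We can thus choose $W_0\in\cW(\Pi_f)^D$ with $W_0(1)=1$, and $p(\Pi)\in\C^\times$, such that $\Theta^0_\Pi(W_0)$ is $\Gamma_\Pi$-invariant.

For $\sigma\in\Gamma_\Pi$ write $\sigma\Theta^0_\Pi=c\,\Theta^0_\Pi\sigma$. Applying this to $W_0$ gives $W_0=c\cdot\sigma W_0$. Since $(\sigma W_0)(1)=\sigma(W_0(d_k(t_\sigma)))=1$, we get $c=1$.
\end{proof}

\subsection{The zeta integrals at the finite places}
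For the rest of this section let $n\geq2$, let $\mu\in\Z^n$ and $\lambda\in\Z^{n-1}$ be dominant, let $\Pi\in\cR(\mu)$ be cuspidal, and let $\Pi'\in\cR(\lambda)$ be of either kind. Write $G'=G_{n-1}$, with unipotent subgroup $N'$, and $\iota(g)=\mathrm{diag}(g,1)$. We give volume one to $G'(\cO_v)$, $N'(\cO_v)$, $U(n-1)$ and $N'(\K)\backslash N'(\A)$. At every place $v$ put
$$\Psi_v(s,W_v,W'_v)=\int_{N'(\K_v)\backslash G'(\K_v)}W_v(\iota(g))\,W'_v(g)\,\|\det g\|_v^s\,dg .$$

Let $v$ be finite and put $X=q_v^{-s}$. By \cite{JPSS}, these integrals span the $\C[X^{\pm1}]$-module generated by $L(s+\frac12,\Pi_v\times\Pi'_v)$, which is the inverse of a polynomial in $X$ with constant term $1$. At almost all $v$ the normalized spherical functions give exactly this factor. We therefore have a bilinear form $\ell_s$ on $\cW(\Pi_f)\times\cW(\Pi'_f)$, given on pure tensors by
$$\ell_s(W,W')=\prod_{v<\infty}\frac{\Psi_v(s,W_v,W'_v)}{L(s+\frac12,\Pi_v\times\Pi'_v)} .$$
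It is entire in $s$, and it is a non-zero form for every $s$.

\begin{lem}\label{local}
For $m\in\Z$ and $\sigma\in\Gamma$ we have $\ell_m(\sigma W,\sigma W')=\sigma(\ell_m(W,W'))$.
\end{lem}
\begin{proof}
Write $\Psi_v=\sum_ru_r(W_v,W'_v)X^r$, where $u_r$ is the integral over $\mathrm{ord}_v(\det g)=r$. On this set $W_v\circ\iota$ has compact support modulo $N'(\K_v)$. So $u_r$ is a finite sum of values of the integrand, with rational weights.

Let $t$ be the component of $t_\sigma$ at $v$. Since $d_n(t)=\iota(t^{-1}d_{n-1}(t))$, the substitution $h=t^{-1}d_{n-1}(t)g$ gives
$$u_r(\sigma W_v,\sigma W'_v)=\sigma\big(\omega_{\Pi'_v}(t)\,u_r(W_v,W'_v)\big).$$
Thus $\sigma$, acting on the coefficients of Laurent series in $X$, carries the span of the integrals for $(\Pi_v,\Pi'_v)$ onto the span of those for $(\sg\Pi_v,\sg\Pi'_v)$. It therefore carries one $L$-factor to the other. Divide by the $L$-factors, evaluate at the rational number $X=q_v^{-m}$, and multiply over $v$. The remaining factor $\omega_{\Pi'}(t_\sigma)$ is $1$ by \eqref{central}.
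\end{proof}

\subsection{Critical points and the archimedean factor}\label{sect:arch}
For an integer $m\geq0$, consider the condition
\begin{equation}\label{interlace}
\mu_j-m\ \geq\ -\lambda_{n-j}\ \geq\ \mu_{j+1}+m\qquad(1\leq j\leq n-1).
\end{equation}

\begin{lem}\label{critical}
Suppose that $\mu_j\geq-\lambda_{n-j}\geq\mu_{j+1}$ for all $j$. If $m\geq0$ and $\frac12+m$ is critical for $L(s,\Pi\times\Pi')$, then \eqref{interlace} holds.
\end{lem}
\begin{proof}
The archimedean factor on the dual side of the functional equation is
$$\prod_{i,j}\Gamma_\C\big(1-s+|a_i(\mu)+a_j(\lambda)|\big).$$
It is finite at $s=\frac12+m$ only if $m\leq|a_i(\mu)+a_j(\lambda)|-\frac12$ for all pairs of indices. For the pair $(j,n-j)$ this bound equals $\mu_j+\lambda_{n-j}$. For the pair $(j+1,n-j)$ it equals $-\mu_{j+1}-\lambda_{n-j}$.
\end{proof}

Assume \eqref{interlace}. By the branching law, both $\det^m$ and $\det^{-m}$ occur in the representation $V_\mu\otimes V_\lambda$ of $GL_{n-1}$. So there is a non-zero $G'(\C)$-equivariant map
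$$T_m:E_\mu\otimes E_\lambda\longrightarrow\|\det\|_\infty^m ,$$
which we take to be $\K$-rational. Write
$$[I_\mu]=\sum_\alpha\omega_\alpha\otimes\xi_\alpha\otimes e_\alpha,\qquad[I_\lambda]=\sum_\beta\omega'_\beta\otimes\xi'_\beta\otimes e'_\beta,$$
where the three factors are alternating forms, Whittaker functions and coefficient vectors. The space $G'(\C)/U(n-1)$ has dimension $(n-1)^2=b_n+b_{n-1}$. After orienting it, we can write $\iota^*\omega_\alpha\wedge\omega'_\beta$ as a scalar $\epsilon_{\alpha\beta}$ times its volume form. Put
$$c_m(s)=\sum_{\alpha,\beta}\epsilon_{\alpha\beta}\,T_m(e_\alpha\otimes e'_\beta)\,\Psi_\infty(s,\xi_\alpha,\xi'_\beta).$$
The integrals are holomorphic at $s=m$, because $I_\mu$ and $I_\lambda$ are tempered. Sun's theorem \cite{Sun}, in its version for complex groups, says that $T_m\otimes\Psi_\infty(m,\cdot,\cdot)$ induces a non-zero pairing between the two cohomology spaces of bottom degree. In our notation this means that $c_m(m)\neq0$. The archimedean factor of Theorem \ref{thm:main} is
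$$p(m,I_\mu,I_\lambda)=c_m(m)^{-1}.$$

\subsection{The cup product formula}

\begin{thm}\label{cup}
Let $\Pi\in\cR(\mu)$ be cuspidal, let $\Pi'\in\cR(\lambda)$, and let $m\geq0$ satisfy \eqref{interlace}. Then
$$\mathcal L(\Pi,\Pi')=\frac{L(\frac12+m,\Pi_f\times\Pi'_f)}{p(m,I_\mu,I_\lambda)\,p(\Pi)\,p(\Pi')}$$
satisfies $\sigma(\mathcal L(\Pi,\Pi'))=\mathcal L(\sg\Pi,\sg\Pi')$ for all $\sigma\in\Gamma$.
\end{thm}
\begin{proof}
Let $\tilde S=G'(\K)\backslash G'(\A)/U(n-1)$, and let $\mathrm{pr}:\tilde S\to S_{n-1}$ be the projection. The map $\iota:\tilde S\to S_n$ is proper at every finite level; see \cite[Lem.\ 2.7]{Ash}. By the product formula, $\|\det g_f\|^mT_m$ is a $\K$-rational map from $\iota^*\E_\mu\otimes\mathrm{pr}^*\E_\lambda$ to the constant sheaf. For $x\in H^{b_n}_c(S_n,\E_\mu)$ and $y\in H^{b_{n-1}}(S_{n-1},\E_\lambda)$ put
$$\langle x,y\rangle=\mathrm{vol}(U)\int_{\tilde S/U}\|\det g_f\|^m\,T_m(\iota^*x\cup\mathrm{pr}^*y),$$
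where $U\subset G'(\A_f)$ is any sufficiently small compact open subgroup. This pairing is defined over $\K$, so $\langle\sigma x,\sigma y\rangle=\sigma\langle x,y\rangle$.

Take $x=\Theta_\Pi W$ and $y=\Theta_{\Pi'}W'$. The first class is represented by a rapidly decreasing form and the second by a form of moderate growth, so the pairing is the integral of their wedge product \cite[\S5]{Bor}. It is thus the value at $s=m$ of the entire function
$$\sum_{\alpha,\beta}\epsilon_{\alpha\beta}\,T_m(e_\alpha\otimes e'_\beta)\int_{G'(\K)\backslash G'(\A)}\varphi_\alpha(\iota(g))\,\varphi'_\beta(g)\,\|\det g\|^s\,dg,$$
where $\varphi_\alpha\in\Pi$ and $\varphi'_\beta\in\Pi'$ have Whittaker coefficients $\xi_\alpha\otimes W$ and $\xi'_\beta\otimes W'$.

For $\mathrm{Re}(s)\gg0$ we insert the Fourier expansion of the cusp form $\varphi_\alpha$ and unfold \cite[Lecture 5]{Cog}. This requires only moderate growth of $\varphi'_\beta$, and the result is
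$$c_m(s)\,L(s+\tfrac12,\Pi_f\times\Pi'_f)\,\ell_s(W,W').$$
Since $c_m(m)\neq0$ and $\ell_m\neq0$, the $L$-function is holomorphic at $\frac12+m$. Continuing to $s=m$ and dividing by $p(\Pi)p(\Pi')$, we obtain
$$\langle\Theta^0_\Pi W,\Theta^0_{\Pi'}W'\rangle=\mathcal L(\Pi,\Pi')\,\ell_m(W,W').$$
Choose $W$ and $W'$ with $\ell_m(W,W')\neq0$, apply $\sigma$, and compare with the same identity for $\sigma W$ and $\sigma W'$. The theorem follows from Proposition \ref{periods} and Lemma \ref{local}.
\end{proof}

\section{Petersson norms and twists by Hecke characters}

We now recall the one result about unitary groups that we need. Let $\Pi$ be a cuspidal representation of $G_n(\A)$ that is cohomological for $E_\mu$.

\begin{hyp}\label{descent}
For each $0\leq j\leq n$, the representation $\Pi$ is the base change of an automorphic representation of a unitary group of signature $(n-j,j)$ whose archimedean component is a holomorphic discrete series representation.
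\end{hyp}

Such a $\Pi$ is conjugate self-dual, so it belongs to $\cR(\mu)$. The invariant $P^{(j)}(\Pi)$ is the normalized Petersson inner product with itself of an arithmetic holomorphic form in the descent to signature $(n-j,j)$ \cite[\S2.8]{H97}. It is an element of $(E(\Pi)\otimes\C)^\times$, where the number field $E(\Pi)\supseteq\Q(\Pi_f)$ is the common field of coefficients of the descents. For $\sigma\in\Gamma$ we write $P^{(j)}(\sg\Pi)\in\C^\times$ for its component at the embedding $\sigma|_{E(\Pi)}$. In particular, $P^{(j)}(\Pi)$ also denotes the component at the identity.

\begin{thm}[Harris]\label{harris}
Let $1\leq j\leq n-1$, and let $\chi$ be a conjugate self-dual Hecke character of exponent $c\in\frac n2+\Z$, such that
$$a_j(\mu)+c\leq-\tfrac32\qquad\text{and}\qquad a_{j+1}(\mu)+c\geq\tfrac32 .$$
There are a number field $F\supseteq\K$, such that $\sg\chi$ depends only on $\sigma|_F$, and numbers $C_j(\tau)\in\C^\times$ for $\tau\in\Hom_\K(F,\C)$, with the following property. For every cuspidal $\Pi\in\cR(\mu)$ satisfying Hypothesis \ref{descent}, every $\tau$, and every $\sigma\in\Gamma$,
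$$\sigma\left(\frac{L(\frac32,\Pi_f\otimes{}^\tau\chi_f)}{C_j(\tau)\,P^{(j)}(\Pi)}\right)=\frac{L(\frac32,\sg\Pi_f\otimes{}^{\sigma\tau}\chi_f)}{C_j(\sigma\tau)\,P^{(j)}(\sg\Pi)} .$$
\end{thm}

This is a special case of \cite[Thm.\ 3.5.13]{H97}, as extended towards the center of symmetry in \cite[Thm.\ 4.3]{H08}; see also \cite{H21}. Equivariant formulations in the language of $GL_n\times GL_1$ are given in \cite[\S3]{Lin1} and \cite[\S3.3]{Lin3}. The two inequalities say that $\frac32$ is critical, and they select the signature. In these references $C_j(\tau)$ is an explicit monomial in $2\pi i$, Gauss sums and CM periods. We use only that it does not depend on $\Pi$. Some conventions exchange $j$ and $n-j$, which has no effect on $\prod_{j=1}^{n-1}P^{(j)}(\Pi)$.

\section{The period relations}

\subsection{One Eisenstein series for each weight}\label{sect:trace}
We prove Theorem \ref{thm:period} in the following equivariant form.

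\begin{thm}\label{equivariant}
Let $n\geq1$, and let $\mu\in\Z^n$ satisfy $\mu_j-\mu_{j+1}\geq2$ for all $j$. There is a constant $Z=Z(I_\mu)\in\C^\times$ such that, for every cuspidal $\Pi\in\cR(\mu)$ satisfying Hypothesis \ref{descent}, the ratios
$$r_\Pi(\sigma)=\frac{p(\sg\Pi)}{\prod_{j=1}^{n-1}P^{(j)}(\sg\Pi)}$$
satisfy $\sigma\big(r_\Pi(1)/Z\big)=r_\Pi(\sigma)/Z$ for all $\sigma\in\Gamma$. In particular $r_\Pi(1)/Z\in(\K E(\Pi))^\times$.
\end{thm}
\begin{proof}
The last assertion follows from the first, because $r_\Pi(\sigma)=r_\Pi(1)$ whenever $\sigma$ fixes $\K E(\Pi)$.

If $n=1$, write $[I_\mu]=Z\cdot\chi_\mu\otimes e$, with $e\in E_\mu$ rational over $\K$. Then $\Theta_\Pi(W)$ is the section $g\mapsto Z\,W(g_f)\,e$, and we may take $p(\Pi)=Z$ for all $\Pi$. Assume from now on that $n\geq2$.

\medskip\noindent\emph{Step 1: The constant.} No cuspidal representation enters this step. For $1\leq j\leq n-1$ put
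$$\nu_{n-j}=1-\mu_j,\qquad c_j=-a_j(\mu)-\tfrac32,\qquad\chi_j=\eta^{2c_j}.$$
The weight $\nu\in\Z^{n-1}$ is dominant and $a_{n-j}(\nu)=c_j$. Hence
$$\Sigma=\Ind(\chi_{n-1}\otimes\dots\otimes\chi_1)$$
is an abelian member of $\cR(\nu)$. Since $\mu_j-\mu_{j+1}\geq2$, the pair $(\mu,\nu)$ satisfies \eqref{interlace} with $m=1$. For the same reason
$$a_j(\mu)+c_j=-\tfrac32,\qquad a_{j+1}(\mu)+c_j=\mu_j-\mu_{j+1}-\tfrac12\geq\tfrac32 ,$$
so Theorem \ref{harris} applies to $\chi_j$, with index $j$. Passing to a compositum, we may use one field $F$ for all $j$. For $\tau\in\Hom_\K(F,\C)$ put
$$A(\tau)=\frac{p(1,I_\mu,I_\nu)\;p({}^\tau\Sigma)}{\prod_{j=1}^{n-1}C_j(\tau)}\in\C^\times .$$
The embeddings $\tau$ are linearly independent over $\C$. So we can choose $\theta\in F$ such that $\sum_\tau\tau(\theta)A(\tau)\neq0$, and we define
$$Z^{-1}=\sum_\tau\tau(\theta)A(\tau).$$

\medskip\noindent\emph{Step 2: The relation.} Now let $\Pi$ be as in the statement. For each $\tau$ we have, by \cite{JPSS},
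$$L(\tfrac32,\Pi_f\times{}^\tau\Sigma_f)=\prod_{j=1}^{n-1}L(\tfrac32,\Pi_f\otimes{}^\tau\chi_{j,f}).$$
This number is not zero, because the Euler products converge absolutely for $\mathrm{Re}(s)>1$ \cite[I, Thm.\ 5.3]{JS}. With $\mathcal L$ as in Theorem \ref{cup} for $m=1$, we can therefore write
$$r_\Pi(1)\,A(\tau)=\mathcal L(\Pi,{}^\tau\Sigma)^{-1}\prod_{j=1}^{n-1}\frac{L(\frac32,\Pi_f\otimes{}^\tau\chi_{j,f})}{C_j(\tau)\,P^{(j)}(\Pi)} .$$
Theorems \ref{cup} and \ref{harris} give the effect of $\sigma\in\Gamma$ on each factor on the right. The result is
$$\sigma\big(r_\Pi(1)\,A(\tau)\big)=r_\Pi(\sigma)\,A(\sigma\tau).$$
Multiply by $\sigma\tau(\theta)$ and sum over $\tau$. Since $\tau\mapsto\sigma\tau$ permutes $\Hom_\K(F,\C)$, we obtain $\sigma(r_\Pi(1)Z^{-1})=r_\Pi(\sigma)Z^{-1}$.
\end{proof}

\subsection{Tensor products of cuspidal representations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
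By Lemma \ref{critical}, $m$ satisfies \eqref{interlace}, so Theorem \ref{cup} applies to $(\Pi,\Pi')$. The left-hand side of the asserted relation, divided by the right-hand side, is
$$\mathcal L(\Pi,\Pi')\cdot\frac{r_\Pi(1)}{Z(\Pi_\infty)}\cdot\frac{r_{\Pi'}(1)}{Z(\Pi'_\infty)} .$$
By Theorems \ref{cup} and \ref{equivariant}, each $\sigma\in\Gamma$ carries this number to the corresponding number for $(\sg\Pi,\sg\Pi')$. In particular it is fixed by $\Aut(\C/\K E(\Pi)E(\Pi'))$, and so it lies in $\K E(\Pi)E(\Pi')$.
\end{proof}

We have divided only by $L$-values at $s=\frac32$. The central point $m=0$ is thus included, with no hypothesis of non-vanishing.

\subsection{On the constant $Z(\Pi_\infty)$}\label{sect:constant}
Suppose that at least one $\Pi$ of weight $\mu$ satisfies the hypotheses, and keep the cocycle $[I_\mu]$ fixed. The quotient of two constants with the property of Theorem \ref{equivariant} is fixed by $\Gamma$. Hence $Z(\Pi_\infty)$ is unique up to $\K^\times$, and its class does not depend on $\eta$, $\Sigma$ or $\theta$. Moreover, any constant for which Theorem \ref{thm:period} holds, such as the one constructed in \cite{GH}, agrees with ours modulo $(\K E(\Pi))^\times$ for every such $\Pi$. Theorem \ref{thm:main} is therefore the same assertion whichever constant is used.

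The computations we have omitted also yield an expression for the constant in terms of archimedean integrals. That expression is not part of either theorem, and our proof does not recover it. Nor is it needed for Lin's identification of $p(m,\Pi_\infty,\Pi'_\infty)Z(\Pi_\infty)Z(\Pi'_\infty)$ with a power of $2\pi i$ \cite{Lin1}, which proceeds by applying Theorem \ref{thm:main} to automorphically induced representations over the same field $\K$.

\end{document}
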